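\documentclass[a4paper]{amsproc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\numberwithin{Theorem}{section}

\newcommand{\Qp}{\mathbb{Q}_{p}}
\newcommand{\Zp}{\mathbb{Z}_{p}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\ad}{ad}

\title{Self-similarity of $p$-adic groups via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Weiss Behar and Zalaznik that the self-similar compact open subgroups of simple $p$-adic groups are exactly those of the isotropic groups. It uses only textbook Lie theory and linear algebra.
\end{abstract}

\maketitle

\section{Introduction}

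The finite words over a finite alphabet $X$ are the vertices of a rooted tree $X^{\ast}$, in which the children of $w$ are the words $wx$, $x\in X$. One calls a group $H$ \textit{self-similar} if it has a faithful action on some $X^{\ast}$ such that
\begin{itemize}
\item[$(i)$] $H$ permutes the letters transitively;
\item[$(ii)$] given $g\in H$ and $x\in X$, one can find $y\in X$ and $h\in H$ with $g(xw)=y\,h(w)$ for all $w\in X^{\ast}$.
\end{itemize}
The book \cite{Ne05} is a general reference for these groups.

For compact $p$-adic analytic groups the subject goes back to Noseda and Snopce \cite{NS19}. In \cite{NS23} they showed that no open subgroup of $SL(1,D)$ is self-similar when $D$ is a finite dimensional noncommutative division algebra with center $\Qp$, and conjectured the same for larger centers. Weiss Behar and Zalaznik settled the conjecture as part of the following result.

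\begin{Theorem}[Main theorem, \cite{WZ23}]\label{main}
Let $\bG$ be a simply connected, absolutely almost simple linear algebraic group over a finite extension $k$ of $\Qp$. A compact open subgroup $H$ of $\bG(k)$ is self-similar if and only if $\bG$ is $k$-isotropic.
\end{Theorem}

Their proof, the only one of the full statement known to us, uses Pink's rigidity theorem \cite{Pi98}, the classification of anisotropic $p$-adic groups, a computation of the automorphisms of $SL(1,D)$, and the Bruhat--Tits building. The proof below needs none of these. It does not use simple connectedness either, and in the anisotropic case it rules out intransitive actions as well.

Several ideas come from earlier work. The passage to Lie algebras is due in this setting to \cite{NS19} (see also \cite{BEW11}). The set $\Omega$ of \S\ref{ani} plays the role that the maximal order of $D$ plays in \cite[Theorems A and B]{NS23}. Defining it through the adjoint representation makes its invariance evident, so that we never have to determine the automorphisms. The rescaling argument which bounds it is classical, and is close in spirit to the elementary proof that anisotropic groups are compact \cite{Pr82}. In the isotropic case we use the same action as \cite{WZ23}, obtained from conjugation by an unbounded element, and it is the proof of faithfulness that differs. Livramento and Noseda \cite{LN24} treat such conjugations for the split classical groups and large $p$, by root computations in Lie lattices.

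In \S\ref{pre} we recall how to build an action on a tree and list the facts we quote. In \S\ref{ani} we show that for anisotropic $\bG$ a whole neighborhood of the identity would have to act trivially. In \S\ref{iso} we prove faithfulness for isotropic $\bG$ by looking at the linear span of the kernel, and give an example.

\section{Preliminaries}\label{pre}

\subsection{Actions on rooted trees}

A \textit{virtual endomorphism} of a group $H$ is a homomorphism $\varphi:H_{0}\to H$ defined on a subgroup of finite index. We recall the standard action attached to it \cite[Chapter 2]{Ne05}.

\begin{Lemma}\label{tree}
Let $\varphi:H_{0}\to H$ be a virtual endomorphism and $X=H/H_{0}$. Then $H$ has an action on $X^{\ast}$ which satisfies $(i)$ and $(ii)$, and whose kernel $N$ satisfies $N\subseteq H_{0}$ and $\varphi(N)\subseteq N$.
\end{Lemma}

\begin{proof}
Choose a representative $t_{x}$ of each coset $x$, with $t_{o}=1$ for the trivial coset $o$. Let $H$ fix the empty word, and define recursively
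\[
g(xw)=y\,h(w),\qquad\text{where } y=gx \text{ and } h=\varphi(t_{y}^{-1}gt_{x}).
\]
Since $(t_{z}^{-1}g't_{y})(t_{y}^{-1}gt_{x})=t_{z}^{-1}g'gt_{x}$, induction on the length of words shows that this is an action on the tree. It visibly satisfies $(i)$ and $(ii)$. If $g\in N$, then $g$ fixes $o$, so $g\in H_{0}$. Then $ow=g(ow)=o\,\varphi(g)(w)$ for all $w$, so $\varphi(g)\in N$.
\end{proof}

\subsection{The Lie algebra}

From now on $\bG$ is an absolutely almost simple $k$-group, embedded as a closed $k$-subgroup of $GL(n)$, and $H\subseteq\bG(k)$ is a compact open subgroup. We write $\fg\subseteq M_{n}(k)$ for the Lie algebra and $\exp$ for the matrix exponential. We quote three standard facts.

\begin{itemize}
\item[(A)] The $k$-Lie algebra $\fg$ is simple, and the group $Z$ of elements of $\bG(k)$ commuting with $\fg$ is finite (it is the center) \cite{Bo91}.

\item[(B)] The map $\exp$ is a homeomorphism from a neighborhood of $0$ in $\fg$ onto a neighborhood of $1$ in $H$. If $K\subseteq H$ is an open subgroup and $\varphi:K\to H$ is a continuous homomorphism, then there is an endomorphism $\alpha$ of the $\Qp$-Lie algebra $\fg$ with
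\begin{equation}\label{diff}
\varphi(\exp a)=\exp(\alpha a)\qquad\text{for all $a\in\fg$ near $0$}
\end{equation}
\cite[Chapter III, \S\S4, 7 and \S8.1]{Bou}.

\item[(C)] If $\ad e$ is nilpotent for some $0\neq e\in\fg$, then $\bG$ is $k$-isotropic.
\end{itemize}

Fact (C) holds over every field of characteristic zero. Indeed, the Jacobson--Morozov theorem \cite[Chapter VIII, \S11.2]{Bou} gives an embedding $\mathfrak{sl}_{2}(k)\to\fg$. This integrates to a $k$-homomorphism $SL(2)\to\bG$ with finite kernel, and the image of the diagonal torus is a non-trivial split torus.

Self-similar actions are not assumed to be continuous, so we need the following well known observation.

\begin{Lemma}\label{cont}
Every virtual endomorphism of $H$ has open domain and is continuous.
\end{Lemma}

\begin{proof}
A subgroup of finite index $r$ in $H$ contains $(\exp a)^{r!}=\exp(r!\,a)$ for all small $a\in\fg$, so it is open. The open subgroups of $H$ form a basis at $1$ and have finite index. Their preimages under a virtual endomorphism also have finite index, and are therefore open.
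\end{proof}

\section{Anisotropic case}\label{ani}

Throughout this section $\fg$ is regarded as a Lie algebra over $\Qp$, of dimension $d$. Put
\[
\Omega=\{a\in\fg:\ \det(T-\ad a)\in\Zp[T]\}.
\]
This is an open neighborhood of $0$, because $\Zp$ is open in $\Qp$.

\begin{Proposition}\label{omega}
Every endomorphism $\alpha$ of the $\Qp$-Lie algebra $\fg$ maps $\Omega$ into itself. If $\bG$ is $k$-anisotropic, then $\Omega$ is bounded.
\end{Proposition}

\begin{proof}
If $I=\ker\alpha$ is non-zero, then it contains the non-zero $k$-ideal $[\fg,I]$, so $\alpha=0$ by (A). Otherwise $\alpha$ is invertible, and $\ad(\alpha a)=\alpha\circ\ad a\circ\alpha^{-1}$ has the same characteristic polynomial as $\ad a$. In both cases $\alpha\Omega\subseteq\Omega$.

Suppose that $\Omega$ is unbounded. By compactness of the unit sphere, there are $a_{i}\in\Omega$ and integers $m_{i}\to\infty$ such that $p^{m_{i}}a_{i}$ converges to some $e\neq0$. For $j\geq1$, the coefficient of $T^{d-j}$ in $\det(T-\ad(p^{m_{i}}a_{i}))$ lies in $p^{jm_{i}}\Zp$. In the limit, $\det(T-\ad e)=T^{d}$. Thus $\ad e$ is nilpotent, and $\bG$ is isotropic by (C).
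\end{proof}

\begin{proof}[Proof of the ``only if'' part of the main theorem]
Suppose that $\bG$ is anisotropic and that $H$ has a faithful action on $X^{\ast}$ satisfying $(ii)$. Let $K\subseteq H$ be the finite index subgroup fixing every letter. For each $x\in X$, the formula
\[
g(xw)=x\,\varphi_{x}(g)(w)\qquad(g\in K,\ w\in X^{\ast})
\]
defines a homomorphism $\varphi_{x}:K\to H$, by $(ii)$ and faithfulness. By Lemma \ref{cont} and (B), there is a neighborhood $U$ of $0$ in $\fg$ such that $\exp U\subseteq K$ and each of the finitely many $\varphi_{x}$ has the form \eqref{diff} on $U$. By Proposition \ref{omega} we can choose $m$ with $p^{m}\Omega\subseteq U$, and then $S=\exp(p^{m}\Omega)$ satisfies
\[
S\subseteq K\qquad\text{and}\qquad\varphi_{x}(S)\subseteq S\quad\text{for all }x\in X.
\]
So an element of $S$ fixes the first letter of any word, and acts on the rest of the word as an element of $S$. By induction on length, $S$ fixes every word. But $S$ is a neighborhood of $1$, so $S\neq\{1\}$. This contradicts faithfulness.
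\end{proof}

\section{Isotropic case}\label{iso}

\begin{Proposition}\label{span}
Let $H_{0}\subseteq H$ be an open subgroup with $H_{0}\cap Z=\{1\}$, and let $s\in GL(n,k)$ satisfy $sH_{0}s^{-1}\subseteq H$. Assume that the sequence $(s^{m}es^{-m})_{m\geq0}$ is unbounded for some $e\in\fg$. Then the action attached to $\varphi:H_{0}\to H$, $\varphi(g)=sgs^{-1}$, in Lemma \ref{tree} is faithful.
\end{Proposition}

\begin{proof}
Let $N$ be the kernel of the action, and let $A\subseteq M_{n}(k)$ be its $k$-linear span, which is an associative algebra. As $N$ is normal in $H$, we have $\exp(ta)\,b\,\exp(-ta)\in A$ for $a\in\fg$, $b\in A$ and small $t\in\Qp$. Differentiating at $t=0$ gives $[\fg,A]\subseteq A$. In particular, $A\cap\fg$ is an ideal of $\fg$.

Since $\varphi(N)\subseteq N$, all the groups $s^{m}Ns^{-m}$, $m\geq0$, lie in the compact set $H$. By linearity, $(s^{m}bs^{-m})_{m\geq0}$ is bounded for each $b\in A$. Hence $e\notin A$, and $A\cap\fg=0$ by (A). Now for $g\in N$ and $a\in\fg$,
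\[
a-gag^{-1}=[a,g]\,g^{-1}\in A\cap\fg=0.
\]
Therefore $N\subseteq H_{0}\cap Z=\{1\}$.
\end{proof}

\begin{proof}[Proof of the ``if'' part of the main theorem]
Let $\bG$ be isotropic, and take a non-trivial $k$-homomorphism $\lambda:\mathbb{G}_{m}\to\bG$. Its conjugation action on $\fg$ is diagonalizable over $k$, and is non-trivial because $Z$ is finite. So there are $0\neq e\in\fg$ and an integer $r\neq0$ with $\lambda(t)e\lambda(t)^{-1}=t^{r}e$ for all $t\in k^{\times}$. After inverting $\lambda$ if necessary, $r<0$. For $s=\lambda(p)$, the sequence $s^{m}es^{-m}=p^{rm}e$ is then unbounded. Let $H_{0}$ be an open subgroup of $H\cap s^{-1}Hs$ that meets the finite group $Z$ trivially. By Lemma \ref{tree} and Proposition \ref{span}, $H$ is self-similar.
\end{proof}

As an illustration, take $H=SL(n,\Zp)$ with $n\geq2$ and $p$ odd, and let $s=\operatorname{diag}(p^{-1},1,\dots,1)$, a choice similar to the one in \cite{LN24}. Conjugation by $s$ divides the first row of a matrix by $p$ and multiplies the first column by $p$. Thus we may take for $e$ the matrix unit $E_{12}$, and for $H_{0}$ the group of elements of $H$ whose first row is congruent to $(1,0,\dots,0)$ modulo $p$. This group contains no scalar matrix other than $1$, since $1+p\Zp$ is torsion free. Its index is the number of non-zero vectors in $\mathbb{F}_{p}^{n}$. Proposition \ref{span} therefore exhibits $SL(n,\Zp)$ as a self-similar group on an alphabet of $p^{n}-1$ letters.

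\begin{thebibliography}{10}

\bibitem{BEW11}
Y.~Barnea, M.~Ershov and T.~Weigel, \emph{Abstract commensurators of profinite groups}, Trans. Amer. Math. Soc. \textbf{363} (2011), 5381--5417.

\bibitem{Bo91}
A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem{Bou}
N.~Bourbaki, \emph{Lie groups and Lie algebras}, Chapters 1--3, Springer, 1989; Chapters 7--9, Springer, 2005.

\bibitem{LN24}
K.~Livramento and F.~Noseda, \emph{Self-similarity of the classical $p$-adic Lie groups and Lie algebras}, arXiv:2410.22639.

\bibitem{Ne05}
V.~Nekrashevych, \emph{Self-similar groups}, Mathematical Surveys and Monographs 117, Amer. Math. Soc., 2005.

\bibitem{NS19}
F.~Noseda and I.~Snopce, \emph{On self-similarity of $p$-adic analytic pro-$p$ groups of small dimension}, arXiv:1812.09921.

\bibitem{NS23}
F.~Noseda and I.~Snopce, \emph{On the self-similarity of the norm one group of $p$-adic division algebras}, arXiv:2303.14852.

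\bibitem{Pi98}
R.~Pink, \emph{Compact subgroups of linear algebraic groups}, J. Algebra \textbf{206} (1998), 438--504.

\bibitem{Pr82}
G.~Prasad, \emph{Elementary proof of a theorem of Bruhat--Tits--Rousseau and of a theorem of Tits}, Bull. Soc. Math. France \textbf{110} (1982), 197--202.

\bibitem{WZ23}
A.~Y.~Weiss Behar and D.~Zalaznik, \emph{Self-similarity of $p$-adic groups}, arXiv:2312.12944.

\end{thebibliography}

\end{document}
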